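# How many empirical eigenvectors are needed to estimate a principal component?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study what can be learned about the top component of a spiked covariance matrix from an arbitrary subset of the sample eigenvectors. We compute their mutual information with the component, which corrects a replica formula of Monasson and Villamaina. When this information is subextensive, we find the optimal overlap for every profile of the entries of the component, and we give one estimator that reaches it without knowing the profile. In the weak-signal phase, $O(\log N)$ eigenvectors out of $N$ suffice to recover a localized component, and we obtain the sharp constant. We also prove that the second transition reported for inference with the inverse participation ratio disappears as $N\to\infty$.

## Introduction

Principal component analysis (PCA) summarizes a data set by a few eigenvectors of its empirical covariance matrix. When the number $T$ of samples is comparable to the number $N$ of variables, a weak signal has vanishing overlap with each of these eigenvectors [2,3]. Monasson and Villamaina [1] argued that the signal nevertheless survives in the eigenvectors taken together. They derived a replica formula for the information carried by a fraction $f$ of them. They then combined all the eigenvectors with a prior favouring large entries, and their simulations suggested a second transition inside the weak-signal phase.

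The overlaps of single eigenvectors are well understood [4–6]. In particular, Bloemendal, Knowles, Yau and Yin [5] found their chi-squared law and noted that it reveals spikes slightly below the threshold. Angles between the signal and the span of several eigenvectors are bounded in [7].

Inference with a prior has mostly been studied from the *whole* data matrix. There are replica predictions for large-entry priors [8], information formulas for i.i.d. priors [9,10], and minimax rates for sparse components [11,12]. All-or-nothing transitions are known for flat sparse signals [13,14], and staircases of transitions for sparse generalized linear models [15]. Guarantees depending on the profile of the entries appear in [16]. The planted-vector problem [17] starts from a subspace, but one that contains the signal exactly.

To our knowledge, no sharp limit was known for inference from a *subset* of the eigenvectors. We give such limits for subsets of any size and position in the spectrum. Theorem 1 computes the information they carry, Theorem 2 converts it into the optimal overlap, and Theorem 3 settles the question of the second transition. All proofs are in the Appendices.

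To set the notation, we observe $T$ independent centred Gaussian vectors in $\mathbb R^N$ with covariance $1+\theta\,\xi\xi^{\mathsf T}$, where $|\xi|=1$. The signal eigenvalue $\gamma=1+\theta>1$ is known and $r=N/T\in(0,1)$ is fixed. The sample covariance matrix $\hat C$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_N$. Its unit eigenvectors $u_m$, with random signs, are the columns of $U$. For a set $S$ of $K$ indices we write $U_S=(u_m)_{m\in S}$. The overlaps are $z_m=u_m\cdot\xi$. Throughout,
$$\psi(t)=\tfrac12\,[\,t-\log(1+t)\,].$$

## Overlaps in the spiked covariance model

Set
$$\gamma_c=1+\sqrt r,\qquad \hat\gamma=\gamma+\frac{r\gamma}{\theta},\qquad \beta=\frac{\theta}{r\gamma}.$$
We use the following classical facts [3,18,19]. The spectrum converges to the Marchenko–Pastur law $\rho$ on $[\lambda_-,\lambda_+]$, with $\lambda_\pm=(1\pm\sqrt r)^2$. For fixed $\gamma$, in probability, $\lambda_N\to\lambda_-$ and $\lambda_2\to\lambda_+$. The top eigenvalue tends to $\lambda_+$ if $\gamma\le\gamma_c$, and to $\hat\gamma$ otherwise. The decreasing function $x\mapsto\int (x-\lambda)^{-1}d\rho$ on $[\lambda_+,\infty)$ equals $\beta$ at $\hat\gamma$ if $\gamma\le\gamma_c$, and stays below $\beta$ otherwise.

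Relative to pure noise, the data have density $\gamma^{-T/2}\exp(\frac{N\beta}{2}\,\xi^{\mathsf T}\hat C\xi)$. Under pure noise, $U$ is Haar distributed and independent of the eigenvalues. Hence the law of the eigenvalues does not depend on $\xi$. Given the eigenvalues, $U$ has the following density with respect to Haar measure:
$$b_w(z)\propto\exp\Big(-\frac N2\sum_m\frac{z_m^2}{w_m}\Big),\qquad w_m=\frac1{\beta(\zeta-\lambda_m)} . \tag{1}$$
This holds for any $\zeta>\lambda_1$, and we choose the one for which $\sum_m w_m=N$. The facts above give $\zeta\to\hat\gamma$, so the weights $w_m$ approach the overlap function of [1,4],
$$W^2(\lambda)=\frac{\hat\gamma-\gamma}{\hat\gamma-\lambda}.$$

We call the weights *bounded* if they lie in $[1/M,M]$ for a constant $M$. With probability tending to one this is so for fixed $\gamma<\gamma_c$. It is also so when $\theta\to0$, where $w_m=1+\beta(\lambda_m-\frac1N\operatorname{tr}\hat C)+O(\beta^2)$.

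## Mutual information between a set of eigenvectors and the top component

Let $\bar w$ be the mean of the weights outside $S$. Put $\tilde w_m=w_m$ on $S$ and $\tilde w_m=\bar w$ outside $S$. Then $\delta_m=\tilde w_m-1$ satisfies $\sum_m\delta_m=0$. Define
$$D(q)=\sum_{m=1}^N\psi(q\,\delta_m),\qquad D=D(1)=-\frac12\sum_{m\in S}\log w_m-\frac{N-K}2\log\bar w . \tag{2}$$

**Theorem 1.** *Let $\xi$ be uniform on the sphere.*

*(a) Condition on eigenvalues for which the weights are bounded. Then, uniformly over all subsets $S$,*
$$I(\xi;U_S)=D+O(1+\sqrt D).$$

*(b) Fix any $\gamma>1$. Let $S=\{m\ge2: m/N\in A\}$, where $A\subset[0,1]$ is a finite union of intervals of total length $f>0$. Let $\Gamma\subset[\lambda_-,\lambda_+]$ be the corresponding set of quantiles of $\rho$, and let $\Omega=\int_\Gamma W^2d\rho$. Whether or not the eigenvalues are also observed,*
$$\lim_{N\to\infty}\frac{I(\xi;U_S)}N=-\frac12\int_\Gamma\log W^2\,d\rho-\frac{1-f}2\log\frac{1-\Omega}{1-f}. \tag{3}$$
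*The last term is absent when $f=1$.*

The case $A=[0,f]$ is the quantity considered in Eq. (8) of [1]. That equation treats the entries of the eigenvectors as independent, and it differs from (3) in two visible ways. Its saddle-point value stays positive at $\gamma=1$, where $U$ is independent of $\xi$, whereas (3) vanishes there. It is also reported to be maximal at $\gamma_c$, whereas (3) grows like $\frac f2\log\gamma$. A strong signal is nearly orthogonal to the bulk eigenvectors, and this is informative too.

For $f=1$ and $\gamma\le\gamma_c$, the derivative of (3) in $\gamma$ is $\theta/(2r\gamma)$, so (3) equals $\psi(\theta)/r$. The full data carry at most $T\psi(\theta)$ nats, their relative entropy with respect to pure noise. Below the threshold, the eigenvectors alone therefore hold all the information, to leading order.

For the top $K$ eigenvectors, with $1\ll K\ll N$ and fixed $\gamma<\gamma_c$, Eq. (2) gives
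$$D(q)=K\,\psi\big(q(w_+-1)\big)+o(K),\qquad w_+=W^2(\lambda_+)=\frac{r\gamma}{(\sqrt r-\theta)^2}. \tag{4}$$
Since $w_+>\gamma$, each of these eigenvectors carries more information than one raw sample.

## Optimal inference of the principal component with prior knowledge

Let $v_1\ge\dots\ge v_N\ge0$ be the sorted absolute values of the entries of $\xi$. We call $v$ the *profile* of $\xi$; it may depend on $N$ arbitrarily. Define
$$q_j=\sum_{i\le j}v_i^2,\qquad H(j)=j\log\frac{eN}j,\qquad \Phi(j)=D(q_j)-H(j), \tag{5}$$
with $q_0=H(0)=0$. Here $D(q_j)$ is the information available about the $j$ largest entries, and $H(j)$ is the cost of locating them. For $\varepsilon\in(0,1)$, let $q_-$ and $q_+$ be the smallest and largest values of $q_j$ among the $j$ with $\Phi(j)\ge\max\Phi-\varepsilon D$.

Our estimator is built from the following function on the unit ball:
$$\ell(x)=\frac12\sum_{m=1}^N\left[\frac{N\delta_m\,(u_m\cdot x)^2}{1+|x|^2\delta_m}-\log\big(1+|x|^2\delta_m\big)\right]. \tag{6}$$
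It involves only the eigenvectors in $S$, because $\delta_m$ is constant outside $S$ and $\sum_m(u_m\cdot x)^2=|x|^2$. Writing $\|x\|_0$ for the number of nonzero entries, we use a penalty of Birgé–Massart type [20]:
$$\hat x\in\operatorname*{arg\,max}_{|x|\le1,\ H(\|x\|_0)\le D}\ \big\{\ell(x)-(1+\eta)H(\|x\|_0)\big\}. \tag{7}$$

**Theorem 2.** *Condition on eigenvalues for which the weights are bounded. Let $S$ be any subset with $c\log N\le D=o(N)$, for some $c>0$. Fix $\varepsilon\in(0,1)$.*

*(a) Let $\xi$ be a uniformly random signed permutation of $v$. Every unit vector $\hat\xi$ computed from $U_S$, the eigenvalues and $v$ satisfies*
$$\mathbb P\big[(\hat\xi\cdot\xi)^2>q_++\varepsilon\big]\to0 .$$

*(b) Fix $0<\eta<\varepsilon$ and let $\hat\xi=\hat x/|\hat x|$ (any unit vector if $\hat x=0$). For every $\xi$ with profile $v$,*
$$\mathbb P\big[(\hat\xi\cdot\xi)^2<q_--\varepsilon\big]\to0 .$$

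Away from transition points, $q_-$ and $q_+$ merge as $\varepsilon\to0$. The optimal squared overlap, both Bayesian and minimax, is then
$$q_{j^*},\qquad j^*=\operatorname*{arg\,max}_j\ \big[D(q_j)-H(j)\big]. \tag{8}$$
The estimator (7) attains it as $\eta\to0$, without knowing $v$.

We now insert (4) into (8), for the top $K$ eigenvectors at a fixed $\gamma\in(1,\gamma_c)$.

*Flat components.* Suppose $\xi$ has $k=o(N)$ nonzero entries of equal size. Then $\Phi$ is strictly convex on $[0,k]$ up to $o(D)$, so its maximum is at an endpoint. The optimal overlap jumps from $0$ to $1$ at
$$K_c=\frac{2k\log(N/k)}{w_+-1-\log w_+}. \tag{9}$$
The component $(1,0,\dots,0)$ used in [1] is the case $k=1$.

*Power laws.* Take $v_i\propto i^{-\mu}$ with $\mu>\frac12$, also as in [1], and $K=\alpha\log N$. Then $j^*$ maximizes $\alpha\,\psi(q_j(w_+-1))-j$. The optimal overlap is a staircase in $\alpha$ with infinitely many jumps. It becomes positive at
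$$\alpha_c=\min_{j\ge1}\frac{j}{\psi(q_j(w_+-1))}.$$

*The marginal power law.* For $\mu=\frac12$ and $K=N^\alpha$ with $0<\alpha<1$, we have $q_j=\log j/\log N+o(1)$. The optimal squared overlap is exactly $\alpha$.

When $K=O(\log N)$, the supports allowed in (7) have bounded size. For each support and each value of $|x|$ on a fine grid, the maximization is a small eigenvalue problem. The proof tolerates an error $o(D)$ in the maximization, so in this regime the optimum is reached in polynomial time.

## Absence of a second transition at fixed signal strength

The estimator of [1] maximizes the inverse participation ratio $\sum_i x_i^4$ over sign combinations of the eigenvectors. In the weak-signal phase the candidates are
$$x(\sigma)=\frac1{\sqrt N}\sum_{m\ge2}\sigma_m\,W(\lambda_m)\,u_m,\qquad\sigma_m=\pm1 .$$
Their norm tends to one. Let $x^{\rm GS}$ be any maximizer. Simulations with $N\le80$ and $r=\frac12$ suggested that $x^{\rm GS}$ loses its correlation with $\xi=(1,0,\dots,0)$ below $\gamma/\gamma_c\simeq0.83$.

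**Theorem 3.** *For every fixed $\gamma\in(1,\gamma_c)$ and every sequence of unit vectors $\xi$, in probability,*
$$\sqrt{2/\pi}\;\|\xi\|_\infty-o(1)\ \le\ |x^{\rm GS}\cdot\xi|\ \le\ \sqrt{2/\pi}+o(1).$$

For $\xi=(1,0,\dots,0)$ the overlap thus tends to $\sqrt{2/\pi}$ throughout the weak-signal phase. For the power laws with $\mu>\frac12$ it stays bounded away from zero. The reported transition does not survive the limit $N\to\infty$. The theorem also shows that binary coefficients cap the overlap at $\sqrt{2/\pi}$, a cap that (7) does not have.

That such components are recoverable at all for every fixed $\gamma>1$ is known from the diagonal of $\hat C$ [11]. Theorem 2 locates the true transition. With all $N$ eigenvectors and $\theta\to0$, the expansion of $w_m$ gives $D(q)\sim q^2T\theta^2/4$. For $\theta^2=4\alpha\log N/T$ and a fixed profile, $j^*$ therefore maximizes $\alpha q_j^2-j$. For a single nonzero entry the threshold is
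$$\gamma=1+2\sqrt{\log N/T},$$
which has the same form as the full-data threshold for flat signals in [13]. At $N=80$ and $r=\frac12$ this expression gives $\gamma/\gamma_c\approx0.78$. The formula is only asymptotic, but it suggests why a transition appeared near $0.83$.

## Conclusions

One function, $D(q)$, governs inference from any set of empirical eigenvectors in the weak-signal phase. Its value at $q=1$ is the mutual information. When that information is subextensive, comparing $D(q_j)$ with the cost of locating $j$ entries gives the optimal overlap. This confirms the idea of [1] that bulk eigenvectors are useful, and shows that logarithmically many are enough for a localized component.

Our proofs use Gaussian data and a single spike. Theorem 2 does not cover the regime $D\propto N$, and the estimator (7) is not known to be efficient when its support grows with $N$. General population spectra would be a natural next step.

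## Appendix A: Gaussian representation of the overlaps

Constants $c,C$ may depend on $M$, and $N$ is large. We write $y=\sqrt N z$, and $\nu$ for the uniform law on a unit sphere. The first lemma rests on the angular Gaussian envelope of the Bingham distribution [21].

**Lemma 1.** *Let $w\in(0,\infty)^n$, let $h$ be a standard Gaussian vector, and put $g_m=\sqrt{w_m}\,h_m$. Define*
$$\omega=\exp\big[-n\,\psi(|h|^2/|g|^2-1)\big]\le1,\qquad\kappa(w)=\mathbb E\,\omega.$$
*Then*
$$\mathcal N_n(w):=\int e^{-\frac n2\sum_m z_m^2/w_m}\,d\nu=\kappa(w)\,e^{-n/2}\prod_m w_m^{1/2}.$$
*The law $b_w$ is that of $g/|g|$ after the law of $h$ is reweighted by $\omega/\kappa(w)$. If $\sum w_m=n$, then $\kappa(w)\ge e^{-o(n)}$ uniformly in $w$. If moreover $\max w_m\le M$, then $\kappa(w)\ge c$.*

*Proof.* The vector $g/|g|$ has density $\prod w_m^{-1/2}\,X^{-n/2}$ with respect to $\nu$, where $X=\sum z_m^2/w_m=|h|^2/|g|^2$. The first two claims follow from $e^{-nX/2}=e^{-n/2}X^{-n/2}e^{-n\psi(X-1)}$.

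If $\max w_m\le M$, Chebyshev's inequality gives $X=1+O(n^{-1/2})$ with probability at least $\frac12$. Hence $\kappa\ge c$.

In general, at most $\sqrt n$ weights exceed $\sqrt n$. Force $h_m^2\in[1,1+1/n]$ at those indices, which has probability $e^{-O(\sqrt n\log n)}$. The rest of $|g|^2$ has variance at most $2n^{3/2}$. So $X=1+O(n^{-1/4})$ with conditional probability at least $\frac12$, and $\kappa\ge e^{-o(n)}$. ∎

Now let $n=N-K$ and $s=N(1-|z_S|^2)/n$. Integrating (1) over the unobserved overlaps gives the density of $U_S$ with respect to Haar measure:
$$p(z_S)=e^{-\frac12\sum_Sy_m^2/w_m}\ \frac{\mathcal N_n(w_{S^c}/s)}{\mathcal N_N(w)} .$$
Apply Lemma 1 to both factors, using $\kappa\le1$ in the numerator:
$$\begin{aligned}\log p&\le-\log\kappa(w)+\frac12\sum_{m\in S}\Big(1-\log w_m-\frac{y_m^2}{w_m}\Big)-\frac n2\log s\\&=-\log\kappa(w)+\ell(\xi)+n\,\psi(s/\bar w-1).\end{aligned}\tag{A1}$$
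The terms containing $s$ are absent if $n=0$. Lemma 1 also gives
$$b_{\tilde w}(z)=e^{\ell(\xi)}/\kappa(\tilde w), \tag{A2}$$
and this density depends on $z_S$ only.

For bounded weights we have $D\asymp\sum\delta_m^2$, and two further estimates hold under $b_w$. If $|c_m|\le C|\delta_m|$, then
$$\mathbb E\Big|\sum_mc_m(y_m^2-w_m)\Big|\le C\sqrt D,\qquad\mathbb E\,\big[n\,\psi(s/\bar w-1)\big]\le C. \tag{A3}$$
Since $\omega/\kappa\le C$, it is enough to check both under the Gaussian law of $h$.

For the first, write
$$y_m^2-w_m=\frac N{|g|^2}(g_m^2-w_m)+w_m\Big(\frac N{|g|^2}-1\Big).$$
Apply Cauchy–Schwarz, with $|\sum c_mw_m|\le C\sqrt{ND}$ and $\mathbb E(N/|g|^2-1)^2=O(1/N)$.

For the second, $s/\bar w=Y/Y'$, where $Y$ and $Y'$ are averages of $n$ and $N$ variables $h_m^2$ with comparable weights. We have $2\psi(Y/Y'-1)\le(Y-Y')^2/(YY')$. For $n\ge9$ the right side has mean $O(1/n)$, by Cauchy–Schwarz and the negative moments of chi-squared variables. For $n\le8$, use $\mathbb E|\log h_1^2|<\infty$.

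The first estimate also holds under $b_{\tilde w}$, with $\tilde w$ in place of $w$.

## Appendix B: calculation of the mutual information

For uniform $\xi$, the matrix $U$ is marginally Haar distributed. So $I(\xi;U_S)$ is the relative entropy of the law of $z_S$ with respect to its law under $\nu$. Given the eigenvalues, it equals $\mathbb E\log p$.

**Proof of Theorem 1(a).** Equations (A1) and (A3) give $I\le\mathbb E\,\ell(\xi)+C$. Gibbs' inequality with the trial density (A2) gives $I\ge\mathbb E\,\ell(\xi)$. Since $\sum\delta_m=0$ and $\delta_m$ is constant outside $S$,
$$\ell(\xi)-D=\frac12\sum_m\frac{\delta_m}{1+\delta_m}\,(y_m^2-w_m).$$
The claim follows from (A3). ∎

**Proof of Theorem 1(b).** We first establish the limits of the sums in (A1). The reweighting in Lemma 1 is at most $e^{o(N)}$, so exponentially unlikely events remain unlikely. Hence $|h|^2/N\to1$ and $\sum_Sh_m^2/N\to f$. The factor $\omega$ forces $|h|^2/|g|^2\to1$. It follows that
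$$\frac1N\sum_{m\in S}\frac{y_m^2}{w_m}\to f,\qquad|z_S|^2\to\Omega\qquad\text{in probability.} \tag{B1}$$

For $\gamma\ne\gamma_c$, the second limit is exponential concentration of $\sum_Sg_m^2/N$, because the weights with $m\ge2$ are bounded. For $\gamma=\gamma_c$, apply that argument to the indices $m>\varepsilon N$. Since $\int W^2d\rho=1$, these indices carry all of $|z|^2=1$ up to an error that vanishes with $\varepsilon$. So the remaining indices are negligible.

*Upper bound.* Revealing the eigenvalues can only increase the information. The weights are bounded below with probability tending to one, and they converge uniformly to $W^2$ for $m>\varepsilon N$. Therefore $\frac1N\sum_S\log w_m\ge\int_\Gamma\log W^2d\rho-o(1)$ in probability.

By (B1) and the first line of (A1), $\frac1N\log p$ is at most the right side of (3) plus $o(1)$, in probability. When $f=1$, apply this with all $N$ eigenvectors. Finally, $\frac1N\log p\le\beta\lambda_1/2$, which is uniformly integrable. So the bound passes to the expectation.

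*Lower bound.* Now do not reveal the eigenvalues. For $m\in S$, let $\hat w_m$ be the value of $W^2$ at the quantile of $\rho$ of upper level $m/N$. Outside $S$, let $\hat w_m=(1-\Omega)/(1-f)$, or $\hat w_m=N$ if $f=1$. The density $\prod\hat w_m^{-1/2}(\sum z_m^2/\hat w_m)^{-N/2}$ depends only on $z_S$. The inequalities of Gibbs and Jensen give
$$I\ge-\frac12\sum_m\log\hat w_m-\frac N2\log\mathbb E\sum_m\frac{z_m^2}{\hat w_m}.$$
On $S$, $1/\hat w_m-1/w_m\to0$ uniformly. By (B1) and bounded convergence, the expectation tends to $f+(1-f)=1$. The first term, divided by $N$, tends to (3). ∎

## Appendix C: proof of Theorem 2

The proof is a first-moment calculation conditioned on the rows of $U$ where $\xi$ is large. Related truncated first-moment arguments are used for planted subgraphs in [22]. We use Bernstein's inequality and covering bounds in the forms given in [23].

### Reduction and notation

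By (A1)–(A3), the ratio $p/b_{\tilde w}$ is bounded in probability under the true law. An event concerning $(\xi,U_S)$ whose probability vanishes under $b_{\tilde w}$ therefore has vanishing true probability. So we may assume that $U$ has density (A2). By symmetry under signed permutations, we take $\xi=v$ in all estimates.

Set
$$L=\log(N/D)\to\infty,\qquad J=\lceil D/\sqrt L\rceil,\qquad J'=\lceil DL\rceil .$$
Then $J=o(D)$, and uniformly for $j\le J$,
$$H(j)=jL+o(D)=j\log(N/J')+o(D). \tag{C1}$$
Moreover, $H(j)\le D$ implies $j\le D/L=o(J)$. This applies to every maximizer of $\Phi$, since $\Phi(0)=0$.

Let $E$ be the span of $\xi,e_1,\dots,e_J$, and let $\Pi$ be the orthogonal projection onto $E$. Let $\mathcal F$ be generated by the vectors $U^{\mathsf T}x$ with $x\in E$. The density (A2) is $\mathcal F$-measurable, so conditional expectations given $\mathcal F$ are those of Haar measure.

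For $a=|x|^2\le1$, define
$$F(x)=\frac12\sum_m\left[\frac{\delta_m\big(a+\delta_m(x\cdot\xi)^2\big)}{1+a\delta_m}-\log(1+a\delta_m)\right].$$
With $\pi(x)=(x\cdot\xi)^2/a$ and $\pi(0)=0$, direct algebra gives
$$F(x)=D(\pi(x))-\sum_m\psi\Big(\frac{(\pi(x)-a)\delta_m}{1+a\delta_m}\Big)\le D(\pi(x)). \tag{C2}$$
At fixed $a$, $F$ increases with $(x\cdot\xi)^2$ at rate at most $CD$. Hence, for $q\in[0,1]$ and $t\ge0$,
$$(x\cdot\xi)^2\le|x|^2q+t\quad\Longrightarrow\quad F(x)\le D(q)+CDt. \tag{C3}$$

We also need a comparison between spheres and Gaussians. Let $Y$ be uniform on the sphere of radius $\sqrt n$ in an $n$-dimensional space, and let $G$ be standard Gaussian in that space. For any quadratic form $Q$ and vector $b$,
$$\mathbb E\,e^{Q(Y)+b\cdot Y}\le\mathbb E\,e^{Q(G)+b\cdot G/\chi_n},\qquad\chi_n=\frac{\mathbb E|G|}{\sqrt n}=1-O(1/n). \tag{C4}$$
To see this, write $G=RY$ with $R$ independent of $Y$, and apply Jensen's inequality in $R$, using $\mathbb ER^2=1$ and $\mathbb ER=\chi_n$.

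### Two lemmas

**Lemma 2.** *For $|x|\le1$, $\ \mathbb E[e^{\ell(x)}\mid\mathcal F]\le C^{J+2}e^{\ell(\Pi x)}$. Under Haar measure, $\mathbb E\,e^{\ell(x)}\le C$.*

*Proof.* Let $d=\dim E$, $a_1=|\Pi x|^2$, $a_2=|x-\Pi x|^2$ and $a=a_1+a_2$. Put $c_m=\delta_m/(1+a\delta_m)$ and $p_m=\sqrt N\,u_m\cdot\Pi x$.

Given $\mathcal F$, we have $\sqrt N\,U^{\mathsf T}x=(p_m)_m+\sqrt{a_2'}\,Y$, where $a_2'=a_2N/(N-d)$. Here $Y$ is uniform on the sphere of radius $\sqrt{N-d}$ in $V=(U^{\mathsf T}E)^\perp$.

Apply (C4). The resulting Gaussian integral involves the compression to $V$ of the matrix $\mathsf M=\operatorname{diag}(1-a_2'c_m)$. Since
$$1-a_2c_m=\frac{1+a_1\delta_m}{1+a\delta_m},$$
the eigenvalues of $\mathsf M$ lie in $[c,C]$. By interlacing, $\det\mathsf M_V\ge C^{-d}\det\mathsf M$. For any vector $b$ with projection $b_V$ on $V$,
$$b_V^{\mathsf T}\mathsf M_V^{-1}b_V=\sup_{h\in V}\,(2b\cdot h-h^{\mathsf T}\mathsf Mh)\le b^{\mathsf T}\mathsf M^{-1}b .$$
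Replacing $a_2'$ by $a_2$ and $\chi_{N-d}$ by $1$ changes the exponent by $O(d+1)$, because $\sum p_m^2\le N$. The logarithm of the conditional expectation is thus at most $O(d+1)$ plus
$$\frac12\sum_m\left[\frac{c_mp_m^2}{1-a_2c_m}-\log\big((1+a\delta_m)(1-a_2c_m)\big)\right]=\ell(\Pi x).$$
The second claim is the same calculation with $E=\{0\}$. ∎

**Lemma 3.** *For a set $B$ of indices, let $E_B$ be the span of $E$ and of the $e_i$ with $i\in B$. With probability tending to one, the following holds for all $B$ with $H(|B|)\le D$. On the unit ball of $E_B$, the function $\ell$ is $CD$-Lipschitz and*
$$|\ell(x)-F(x)|\le C\sqrt{D\,H(|B|)}+o(D).$$

*Proof.* For coefficients with $|c_m|\le C|\delta_m|$, consider the quadratic form
$$\Delta_c(x)=\sum_mc_m\big[N(u_m\cdot x)^2-|x|^2-\delta_m(x\cdot\xi)^2\big].$$
Write $x=t\xi+x_\perp$ with $x_\perp\perp\xi$, and put $y'=\sqrt N\,U^{\mathsf T}x_\perp$. Then
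$$\Delta_c(x)=t^2\sum c_m(y_m^2-\tilde w_m)+2t\sum c_my_my_m'+\sum c_m(y_m'^2-|x_\perp|^2).$$
By (A3), the first sum is $o(D)$ and $\sum\delta_m^2y_m^2\le CD$, with probability tending to one.

Condition on such a $y$, and fix a unit vector $x_\perp$. Then $y'$ is uniform on a sphere in $y^\perp$. By (C4), the Laplace transforms of the last two sums are bounded by those of a Gaussian linear form and a Gaussian quadratic form. These have variance $O(D)$ and mean $O(1)$, and the quadratic form has bounded operator norm. So each sum exceeds $\tau+O(1)$ in absolute value with probability at most $2e^{-c\min(\tau^2/D,\,\tau)}$.

Choose $\tau=C\sqrt{DH(|B|)}+\varepsilon'D$, with $\varepsilon'>0$ arbitrarily small. The bound becomes $2e^{-2H(|B|)-c\varepsilon'^2D}$. There are at most $e^{H(k)}$ sets $B$ of size $k$. The unit sphere of $E_B\cap\xi^\perp$ has a $\frac14$-net with at most $9^{2J}=e^{o(D)}$ points. A union bound gives, for all $B$,
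$$\|\Delta_c\|_{E_B}\le C\sqrt{DH(|B|)}+o(D).$$

Now $\ell(x)-F(x)=\frac12\Delta_{c(a)}(x)$, with $c_m(a)=\delta_m/(1+a\delta_m)$ and $a=|x|^2$. We have $|c_m(a)-c_m(a')|\le C|a-a'|\delta_m^2$. Applying the last bound to $c_m=\delta_m^2$ and to a fine finite grid of values of $a$ makes it uniform in $a$.

Finally, $\sum\delta_m=0$ gives $\sum c_m(a)=O(D)$. So the forms $N\sum c_m(a)(u_m\cdot x)^2$ and $N\sum\delta_m^2(u_m\cdot x)^2$ have norm $O(D)$ on $E_B$. The derivative of $\sum\log(1+a\delta_m)$ in $a$ is $O(D)$ as well. This proves the Lipschitz bound. ∎

### Performance of the estimator

All statements in this part hold with probability tending to one. Let $x$ be admissible in (7), with $i$ support indices in $\{1,\dots,J\}$ and $k$ outside. Since $v_l^2\le1/J$ for $l>J$, and $k=o(J)$,
$$|\Pi x\cdot\xi|=|x\cdot\xi|\le|\Pi x|\sqrt{q_i}+o(1).$$
Lemma 3 with $B=\emptyset$, together with (C3), gives $\ell(\Pi x)\le D(q_i)+o(D)$.

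For each $k$ there are at most $2^Je^{H(k)}$ supports. For each support, the unit ball has an $\varepsilon'$-net with at most $(3/\varepsilon')^J$ points. By Lemma 2 and Markov's inequality, $\ell(x)\le\ell(\Pi x)+H(k)+\varepsilon'D$ at all these points simultaneously. The Lipschitz bound extends this to all admissible $x$:
$$\ell(x)\le D(q_i)+H(k)+o(D).$$

Put $\Phi_\eta(j)=D(q_j)-(1+\eta)H(j)$. By (C1), the objective in (7) is at most
$$\Phi_\eta(i)-\eta H(k)+o(D).$$
On the other hand, truncate $\xi$ to its $j$ largest entries, where $j$ maximizes $\Phi_\eta$. This vector is admissible. By (C2) and Lemma 3, its objective is at least $\max\Phi_\eta-o(D)$.

Comparing the two bounds, the pair $(i,k)$ of $\hat x$ satisfies
$$H(k)=o(D),\qquad\Phi(i)\ge\Phi_\eta(i)\ge\max\Phi_\eta-o(D)\ge\max\Phi-\eta D-o(D).$$
Since $\eta<\varepsilon$, we get $q_i\ge q_-$.

The objective at $\hat x$ is at least $\Phi_\eta(i)-o(D)$, so $\ell(\hat x)\ge D(q_i)-o(D)$. Because $H(k)=o(D)$, Lemma 3 and (C2) also give $\ell(\hat x)\le D(\pi(\hat x))+o(D)$. As $D'(q)\ge cqD$, we conclude that $\pi(\hat x)\ge q_i-o(1)$. This proves (b). ∎

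### No estimator does better

Let $Z$ be the average of $e^{\ell(x)}$ over the signed permutations $x$ of $v$. Up to a factor bounded above and below, $Z$ is the density of $U$ with respect to Haar measure when $\xi$ is random. Let $j^*$ maximize $\Phi$, and put $\Phi^*=\Phi(j^*)$. Below, $\varepsilon'$ is small compared with $\varepsilon$.

*Lower bound on $Z$.* Take a fine net of the $j^*$-sparse vectors in the unit ball, built support by support, with $e^{H(j^*)+o(D)}$ points. Let $\mathcal G$ be the event that $\ell\ge D(q_{j^*})-\varepsilon'D$ at some net point. By Lemma 3 applied near the truncation of $\xi$, $\mathbb P(\mathcal G)\to1$. By Lemma 2, the Haar measure of $\mathcal G$ is at most $e^{-\Phi^*+\varepsilon'D+o(D)}$. Therefore
$$\mathbb P\big(Z\le e^{\Phi^*-2\varepsilon'D}\big)\le\mathbb P(\mathcal G^c)+C\,e^{\Phi^*-2\varepsilon'D}\,\mathrm{Haar}(\mathcal G)\to0 . \tag{C5}$$

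*Small entries do not contribute to the overlap.* Let $x_l=\pm v_{\phi(l)}$ be a random signed permutation, and set $\tau=\sum_{l>J}v_lx_l$. We claim that $|\tau|>\varepsilon'$ has probability at most $e^{-3D}$.

The terms with $l>J'$ or $\phi(l)>J'$ have squares summing to at most $2/J'$. By Hoeffding's inequality for the signs, their sum exceeds $\varepsilon'/2$ in absolute value with probability at most $2e^{-\varepsilon'^2J'/16}$. Here $J'\gg D$.

Suppose there are $n'$ remaining terms. Their sum is at most $\sqrt{n'/J}$ in absolute value. To exceed $\varepsilon'/2$, it needs $n'\ge n_0=\lceil\varepsilon'^2J/4\rceil$. This has probability at most
$$\binom{J'}{n_0}\Big(\frac{J'}N\Big)^{n_0}\le\Big(\frac{eJ'^2}{n_0N}\Big)^{n_0}=e^{-(1-o(1))\,n_0L}.$$
Since $n_0L\gg D$, the claim follows.

*Upper bound at large overlap.* Let $i(x)$ be the number of $l\le J$ with $\phi(l)\le J'$. By (C1), the event $i(x)=i$ has probability at most
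$$2^J(J'/N)^i=e^{-H(i)+o(D)}.$$
The restriction of $x$ to those $i$ positions has norm at most $\min(\sqrt{q_i},|\Pi x|)$. Its restriction to the other positions $l\le J$ has norm at most $\sqrt{J/J'}\to0$. So, if $|\tau|\le\varepsilon'$,
$$|x\cdot\xi|\le\sqrt{q_i}\,\min(\sqrt{q_i},|\Pi x|)+2\varepsilon' . \tag{C6}$$
By (C3), it follows that $F(\Pi x)\le D(q_i)+C\varepsilon'D$. For the other $x$ we use $F(\Pi x)\le D$.

Put $t=q_++\varepsilon/2$, and let $Z_>$ be the part of $Z$ coming from $|x\cdot\xi|>t$. If $|\tau|\le\varepsilon'$ and $|x\cdot\xi|>t$, then (C6) gives $q_i>q_+$. Hence $\Phi(i)<\Phi^*-\varepsilon D$. By Lemmas 2 and 3, with probability tending to one,
$$\mathbb E[Z_>\mid\mathcal F]\le e^{o(D)}\Big(e^{\Phi^*-\varepsilon D+C\varepsilon'D}+e^{-2D}\Big).$$
Markov's inequality and (C5) now give $Z_>/Z\to0$ in probability. Thus a draw $x$ from the posterior satisfies $\mathbb P(|x\cdot\xi|>t)\to0$.

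*From posterior draws to estimators.* Given $\hat\xi$, let $\mu$ be the posterior mass of
$$\mathcal R=\{x:\hat\xi\cdot x>\sqrt{t+\varepsilon/2}\}.$$
The posterior is invariant under $x\to-x$, so the probability in (a) equals $2\,\mathbb E\mu$.

Two independent posterior draws conditioned on $\mathcal R$ have mean scalar product $|\mathbb E[x\mid\mathcal R]|^2\ge t+\varepsilon/2$. Their scalar product therefore exceeds $t$ with conditional probability at least $\varepsilon/2$. By Bayes' rule, $(\xi,x)$ has the law of two independent posterior draws. Hence
$$\tfrac\varepsilon2\,\mathbb E\mu^2\le\mathbb P(x\cdot\xi>t)\to0,$$
which proves (a). ∎

## Appendix D: ground state of the inverse participation ratio

For $t\in\mathbb R^N$, define
$$R_N(t)=\max_\sigma\,x(\sigma)\cdot t=\frac1{\sqrt N}\sum_{m\ge2}W(\lambda_m)\,|u_m\cdot t|,$$
$$R(t)=\sqrt{\frac2\pi}\int W\sqrt{|t|^2+(W^2-1)(t\cdot\xi)^2}\;d\rho .$$
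Since $\gamma<\gamma_c$, the function $W$ is bounded above and below, and $\int W^2d\rho=1$. Both $R_N$ and $R$ are $O(1)$-Lipschitz.

*Uniform convergence.* We show that $R_N-R\to0$ in probability, uniformly on
$$\mathcal T=\{t+b\,\xi:\ \|t\|_{4/3}\le1,\ |b|\le1\}.$$
If $\|t\|_{4/3}\le1$, deleting the $k$ largest entries of $t$ leaves a vector of Euclidean norm at most $k^{-1/4}$. So $\mathcal T$ has an $\varepsilon$-net with $N^{C(\varepsilon)}$ points.

Fix a net point $t$, and condition on $z$ and the eigenvalues. Then $U^{\mathsf T}t=t_1z+t_2z'$, where $t_1=t\cdot\xi$, $t_2^2=|t|^2-t_1^2$, and $z'$ is uniform on the unit sphere of $z^\perp$. By concentration on the sphere [23], $R_N(t)$ is within $\varepsilon$ of its conditional mean except with probability $2e^{-cN\varepsilon^2}$. This holds for the whole net by a union bound.

Replacing $z'$ by a standard Gaussian vector divided by $\sqrt N$ changes the conditional mean by $O(N^{-1/2})$. The mean becomes
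$$\frac1N\sum_{m\ge2}W(\lambda_m)\,\mathbb E_G|t_1y_m+t_2G|,\qquad G\sim\mathcal N(0,1).$$
By Lemma 1 and the law of large numbers, this converges to $R(t)$. The convergence is uniform for bounded $(t_1,t_2)$, by the Lipschitz property.

*The optimal direction.* Write $R(t)=|t|\,\varphi(\pi(t))$, with $\pi(t)=(t\cdot\xi)^2/|t|^2$. The function $\varphi$ is strictly concave on $[0,1]$, and $\varphi'(1)$ is proportional to $\int(W^2-1)\,d\rho=0$. So $\varphi$ is positive and strictly increasing.

Take $t_i=(x_i^{\rm GS})^3/\|x^{\rm GS}\|_4^3$. Then $\|t\|_{4/3}=1$ and $t\cdot x^{\rm GS}=\|x^{\rm GS}\|_4$. By Hölder's inequality, $t$ maximizes $R_N$ on the unit $\ell_{4/3}$ ball, and $R_N(t)=x^{\rm GS}\cdot t$.

Compare $t$ with the coordinate vector at the largest entry of $\xi$. This gives
$$|t|\,\varphi(\pi(t))\ge\varphi(\|\xi\|_\infty^2)-o(1).$$
Since $|t|\le1$, it follows that $\pi(t)\ge\|\xi\|_\infty^2-o(1)$, and that $|t|$ is bounded away from zero.

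*The overlap.* Flipping $\xi$ if necessary, assume $t\cdot\xi\ge0$. For $b\in(0,1)$ we have $R_N(t-b\xi)\ge x^{\rm GS}\cdot(t-b\xi)$, so
$$x^{\rm GS}\cdot\xi\ge\frac{R(t)-R(t-b\xi)}b-o(1).$$
The second derivatives of $R$ are bounded away from the origin. Letting $N\to\infty$ and then $b\to0$, we obtain
$$x^{\rm GS}\cdot\xi\ge\sqrt{\frac{2\,\pi(t)}{\pi}}\int W^3\,\Theta^{-1/2}\,d\rho-o(1),\qquad\Theta=1+(W^2-1)\,\pi(t).$$
Since $\int\Theta\,d\rho=1$, Hölder's inequality gives
$$1=\int W^2d\rho\le\Big(\int W^3\Theta^{-1/2}d\rho\Big)^{2/3}.$$
This proves the lower bound of Theorem 3. The upper bound follows from $|x^{\rm GS}\cdot\xi|\le R_N(\xi)\to R(\xi)=\sqrt{2/\pi}$. ∎
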